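\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ed}{\on{ed}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\Ch}{\on{Ch}}
\newcommand{\Spin}{\on{Spin}}
\newcommand{\ov}{\overline}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}

\title[Essential dimension in characteristic $p$]{On the essential $p$-dimension of a reductive group in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group over $\Z$ and $p$ be a prime. We show that if $G$ is almost simple, then its essential $p$-dimension in characteristic $p$ exceeds its essential $p$-dimension in characteristic $0$ by at most $1$. The same holds for every $G$ with an anisotropic torsor over a $p$-closed field of characteristic $p$; for arbitrary $G$ the comparison is with a Levi subgroup. The bound is sharp: the essential $2$-dimensions of $\Spin_{11}$ and $\Spin_{12}$ go up in characteristic $2$. The proof determines, to within $1$, the essential $p$-dimension of a minimal $p$-surjective centralizer in characteristic $p$. It rests on an extension to all reductive groups of Albert's theorem on inseparable subfields of division algebras.
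\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $k$ be an algebraically closed field of characteristic $p$, and $G$ be a split connected reductive group over $\Z$. Write $\ed_k(G;p)$ and $\ed_0(G;p)$ for the essential $p$-dimension of $G$ over $k$ and over $\ov\Q$. This paper compares these two numbers.

Much is known about the second. The theorem of N.~Karpenko and A.~Merkurjev on finite $p$-groups \cite{km} was carried over to extensions of $p$-groups by tori in \cite{lmmr} and \cite{rs}. Combining such bounds with a theorem of D.~Ofek on centralizers \cite{ofek}, S.~Gu, Ofek and J.-K.~Yu \cite{goy} finished the computation of $\ed_0(G;p)$ for all almost simple $G$.

Less is known about the first. Type $A$ is due to S.~Baek \cite{baek}, and $\Spin_n$ with $n\leqslant10$ or $n\geqslant15$ to B.~Totaro \cite{totaro}. There are lower bounds of A.~Babic and V.~Chernousov \cite{bc}, and upper bounds of the order of $\dim G$ for adjoint groups, due to S.~Garibaldi and R.~Guralnick \cite{gg1}. In residue characteristic different from $p$, upper bounds pass from characteristic $0$ by specialization; see \cite{rs2} and \cite[Lemma 3.4]{goy}. Those arguments require tame ramification. Our main result replaces them in residue characteristic $p$.

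A field is \emph{$p$-closed} if all its finite extensions have $p$-power degree. A subgroup $H\subset G$ is \emph{$p$-surjective} if every $G$-torsor over a $p$-closed extension of the base field reduces to $H$. We write ${}_EX$ for the twist of $X$ by a torsor $E$.

\begin{thm}\label{thm.main}
Let $k$ and $G$ be as above.

\smallskip
(a) There is a Levi subgroup $M$ of $G$, which is $p$-surjective over $k$, such that $\ed_k(G;p)\leqslant\ed_0(M;p)+1$.

\smallskip
(b) Suppose that for some $G$-torsor $E$ over a $p$-closed extension of $k$, the group ${}_EG$ has no proper parabolic subgroup. Then
\begin{equation}\label{e.main}
\ed_k(G;p)\leqslant\ed_0(G;p)+1.
\end{equation}

(c) Inequality \eqref{e.main} holds for every almost simple $G$ and every $p$.
\end{thm}

For example, the tables of \cite{goy} now give $\ed(E_8;2)\leqslant73$ in characteristic $2$ and $\ed(E_8;3)\leqslant23$ in characteristic $3$; the bound of \cite{gg1} is $231$.

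The term $+1$ is necessary. The values $\ed_0(\Spin_{11};2)=5$ and $\ed_0(\Spin_{12};2)=6$, due to M.~Rost and Garibaldi, are recorded in \cite[Table 1]{goy}.

\begin{thm}\label{thm.spin}
If $\on{char}(k)=2$, then $\ed_k(\Spin_{11};2)=6$ and $\ed_k(\Spin_{12})=\ed_k(\Spin_{12};2)=7$.
\end{thm}

Theorem~\ref{thm.main} comes from a result which involves only characteristic $p$ and allows disconnected groups. Let $G$ be a smooth affine $k$-group with $G^0$ reductive. Consider the centralizers $C_G(D)$ of the connected diagonalizable subgroup schemes $D\subset G$. Thus $D$ is a product of a torus and of groups $\mu_{p^j}$. These centralizers are smooth, with reductive identity component \cite[A.8.10, A.8.12]{cgp}. Among the $p$-surjective ones, choose one which is minimal under inclusion. We call it a \emph{minimal $p$-surjective centralizer}.

If $Z$ is a central diagonalizable subgroup of a group $C$ and $\psi\in X(Z)$ is a character, let $d(\psi)$ be the greatest common divisor of the dimensions of the representations of $C$ on which $Z$ acts by $\psi$. For a central subgroup $Q\simeq\mu_p^r$, put
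\[ R(C,Q)=\min\big(d(\chi_1)+\dots+d(\chi_r)\big), \]
where $\chi_1,\dots,\chi_r$ ranges over the bases of $X(Q)$.

\begin{thm}\label{thm.cent}
Let $G$ be a smooth affine $k$-group with $G^0$ reductive, and $C\subset G$ be a minimal $p$-surjective centralizer. Let $Z$ be the identity component of the scheme-theoretic center of $C$, and $Q=Z[p]$. Then $\ed_k(G;p)\leqslant\ed_k(C;p)$, and
\[ R(C,Q)-\dim C\leqslant\ed_k(C;p)\leqslant R(C,Q)-\dim C+1. \]
\end{thm}

The new assertion is the last inequality. Minimal $p$-surjective centralizers were introduced, in characteristic $\neq p$, in \cite{goy}. It is conjectured there that $\ed(G;p)=R(C,Q)-\dim C$ when $G$ has an anisotropic torsor over a $p$-closed field \cite[Conjecture 4.7]{goy}. Theorem~\ref{thm.cent} gives the upper half of that formula in characteristic $p$, with a correction term which cannot be removed.

Two questions are not settled here. We do not prove that $\ed_k(G;p)=\ed_k(C;p)$, so for a general $G$ we obtain an upper bound and not an exact formula. We also do not know whether the hypothesis of Theorem~\ref{thm.main}(b) is needed.

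The main obstacle to Theorem~\ref{thm.cent} is the presence of infinitesimal unipotent stabilizers, which can occur even in anisotropic groups. It is removed by Theorem~\ref{thm.albert} in Section~\ref{sect.nilp}. \'Etale stabilizers are treated in Section~\ref{sect.gerbes}; they account for the term $+1$. Theorems~\ref{thm.cent} and~\ref{thm.main} are proved in Sections~\ref{sect.cent}--\ref{sect.simple}, and Theorem~\ref{thm.spin} in Section~\ref{sect.spin}.

\section{Essential $p$-dimension}\label{sect.ed}

We refer to \cite{merkurjev} for the definitions. Let $K$ be a $p$-closed field; it may be imperfect. Then $K$ is infinite, its absolute Galois group is a pro-$p$ group, and a $K$-scheme with a zero-cycle of degree prime to $p$ has a $K$-point. Finite extensions of $K$ are $p$-closed, and so are subfields which are algebraically closed in $K$.

Let $C$ be a smooth affine group over an algebraically closed field. Choose a representation $W$ with a dense open subset $W^\circ$ which is a $C$-torsor over a variety $B$. By the \emph{generic $C$-torsor} we mean the generic fiber $E$ of $W^\circ\to B$, extended to a $p$-closure of the function field of $B$. Then $\ed(C;p)=\ed(E)$; see \cite[Propositions 3.10 and 3.11]{merkurjev}. If $H\subset C$ is $p$-surjective, then clearly $\ed(C;p)\leqslant\ed(H;p)$.

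\begin{lem}\label{lem.generic}
If the generic $C$-torsor reduces to a closed subgroup $H$, then $H$ is $p$-surjective in $C$.
\end{lem}

\begin{proof}
After shrinking $B$, the reduction exists over a finite flat cover $B'\to B$ of degree prime to $p$. A $C$-torsor over a $p$-closed field $K$ is the fiber of $W^\circ\to B$ over some $K$-point of $B$, and this point lifts to $B'(K)$.
\end{proof}

The following theorem of Karpenko and Merkurjev holds in every characteristic; see \cite[Theorems 6.1 and 6.2]{merkurjev}.

\begin{thm}\label{thm.km}
(a) Let $Z\subset C$ be a central diagonalizable subgroup and $\psi\in X(Z)$. Let $\beta$ be the obstruction in $H^2(-,Z)$ to lifting a versal $C/Z$-torsor to $C$. Then $d(\psi)$ is the index of the Brauer class $\psi_*\beta$.

\smallskip
(b) If $Q\simeq\mu_p^r$ is central in $C$, then $\ed(C;p)\geqslant R(C,Q)-\dim C$.
\end{thm}

\begin{lem}\label{lem.lift}
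Let $Z\subset C$ be central and diagonalizable. Every character $\chi$ of $Z[p]$ extends to a character $\psi$ of $Z$ with $d(\psi)=d(\chi)$.
\end{lem}

\begin{proof}
The number $d(\chi)$ is a power of $p$ by Theorem~\ref{thm.km}(a), and it is the greatest common divisor of the $d(\psi)$ over all extensions $\psi$ of $\chi$. So some extension has $d(\psi)=m\,d(\chi)$ with $m$ prime to $p$. Choose $a\equiv1\pmod p$ divisible by $m$. Then $a\psi$ extends $\chi$, and $a\psi_*\beta$ has the same index as the $p$-primary part of $\psi_*\beta$.
\end{proof}

\section{Nilpotent elements}\label{sect.nilp}

An element $x$ of a restricted Lie algebra is called nilpotent if some iterate of $x\mapsto x^{[p]}$ kills it. Albert showed that a division algebra of degree $p$ with an inseparable maximal subfield also has a cyclic one. The following theorem extends this to reductive groups over $p$-closed fields.

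\begin{thm}\label{thm.albert}
Let $H$ be a connected reductive group over a $p$-closed field $K$ of characteristic $p$. If $\Lie H$ contains a non-zero nilpotent element, then $H$ has a non-central $K$-subgroup isomorphic to $\mu_{p^j}$ for some $j$.
\end{thm}

We need two lemmas.

\begin{lem}\label{lem.toral}
Let $\Sigma$ be an affine group scheme of finite type over $K$, and $\mf s\subset\Lie\Sigma$ be a restricted subalgebra containing a non-nilpotent element. Then $\Sigma$ has a subgroup isomorphic to $\mu_p$ whose Lie algebra lies in $\mf s$.
\end{lem}

\begin{proof}
Let $y\in\mf s$ be non-nilpotent. For large $n$, the span of the $y^{[p]^i}$ with $i\geqslant n$ does not depend on $n$. It is a non-zero abelian restricted subalgebra on which the $p$-map is bijective over $\ov K$. Hence it is the Lie algebra of a subgroup of multiplicative type and height one. The absolute Galois group of $K$ is pro-$p$, so the character group of this subgroup has a quotient $\Z/p$ with trivial action.
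\end{proof}

\begin{lem}\label{lem.simple}
Let $H$ be an adjoint simple group over an algebraically closed field of characteristic $p$. Assume that $p=2$; or $H$ has type $A_{n-1}$ with $p\mid n$; or $p=3$ and $H$ has type $D_4$, $F_4$, $E_6$, $E_7$ or $E_8$; or $p=5$ and $H$ has type $E_8$. Let $x\in\mf h=\Lie H$ satisfy $x^{[p]}=0$, and suppose that its centralizer $\mf h_x$ consists of nilpotent elements. Then $H\simeq\on{PGL}_p$.
\end{lem}

\begin{proof}
Suppose first that $p=2$. Since $(\on{ad}x)^2=0$, we have $\dim\mf h_x\geqslant\frac12\dim\mf h$, which is more than the number of positive roots. We degenerate $\mf h_x$ as in \cite{dkk}. The subspaces of this dimension which consist of nilpotent elements form a closed subset of a Grassmannian, so one of them is stable under a maximal torus $T$. It meets $\Lie T$ trivially and is therefore a sum of root spaces. By its dimension it contains $e_\beta$ and $e_{-\beta}$ for some root $\beta$. Then $(e_\beta+e_{-\beta})^{[2]}=[e_\beta,e_{-\beta}]$ is a nilpotent element of $\Lie T$, hence zero. Since $H$ is adjoint, this means that $\langle\alpha,\beta^\vee\rangle$ is even for every root $\alpha$. So $H=\on{SO}_{2n+1}$, and we must exclude $n\geqslant2$.

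Let $V$ be the natural module, $b$ the polar form, and $\rho$ a generator of its radical. Then $\mf h=\Lambda^2V$, where $u\wedge w$ acts by $z\mapsto b(z,w)u+b(z,u)w$. If $b(xu,w)=1$ for some $u,w$, put
\[ t=[x,u\wedge w]=xu\wedge w+u\wedge xw\in\mf h_x. \]
Since $x^2=0$ and $b(xu,u)=0$, we have $t(xu)=xu\neq0$. Otherwise $x=v\wedge\rho$ for some $v$. As $n\geqslant2$, there are $u,w$ orthogonal to $v$ with $b(u,w)=1$. Then $t=u\wedge w$ lies in $\mf h_x$, and $t(u)=u$. In both cases $t$ is not nilpotent, a contradiction.

Now let $p$ be odd. No non-trivial torus centralizes $x$, that is, $x$ is distinguished. In type $A_{n-1}$, $x$ lifts to a nilpotent matrix with a single Jordan block and with zero $p$-th power. So $n\leqslant p$, and hence $n=p$. In type $D_4$ the distinguished classes have Jordan types $(7,1)$ and $(5,3)$, so $x^{[3]}\neq0$.

For the exceptional types we use two known computations. The second row below gives the codimension of $\{x\mid x^{[p]}=0\}$ in $\mf h$ \cite{vigre}. The third gives the largest codimension of a distinguished nilpotent orbit \cite[Chapter 22]{ls}.
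\[
\begin{array}{c|ccccc}
(H,p) & (F_4,3)&(E_6,3)&(E_7,3)&(E_8,3)&(E_8,5)\\ \hline
x^{[p]}=0 &16&24&43&80&48\\
\text{distinguished} &12&12&21&40&40
\end{array}
\]
Thus no distinguished element satisfies $x^{[p]}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.albert}]
We use induction on $\dim H$. Choose $0\neq x\in\Lie H$ with $x^{[p]}=0$, and let $\ov x$ be its image in $\Lie H_{\rm ad}$. A non-central split torus contains a non-central $\mu_{p^j}$, so we may assume that $H_{\rm ad}$ is anisotropic.

\smallskip
{\bf Step 1: Reduction to algebras of degree $p$.} Suppose the centralizer of $\ov x$ in $\Lie H_{\rm ad}$ has a non-nilpotent element. By Lemma~\ref{lem.toral}, some subgroup $\mu\simeq\mu_p$ of $H_{\rm ad}$ fixes $\ov x$. It also fixes $x$, because it is linearly reductive and acts trivially on the kernel of $\Lie H\to\Lie H_{\rm ad}$. The group $H_1=(H^\mu)^0$ is a proper reductive subgroup of $H$ with $x\in\Lie H_1$ \cite[A.8.10, A.8.12]{cgp}. By induction it contains a $\mu_{p^j}$ which is not central in $H_1$, and we are done.

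We may therefore assume that the centralizer of $\ov x$ consists of nilpotent elements. As $K$ is infinite, this remains true over $\ov K$. Write $H_{\rm ad}=\prod R_{L_i/K}(H_i)$, with $H_i$ absolutely simple and anisotropic over the $p$-closed field $L_i$. By Tits' theorem on the degrees of splitting fields \cite{tits}, a simple group whose type is not listed in Lemma~\ref{lem.simple} splits over an extension of degree prime to $p$. So that lemma applies to every $H_i$, and each has type $A_{p-1}$. Each is an inner form, since for odd $p$ the field $L_i$ has no quadratic extension.

Thus the derived group of $H$ is $H'=\widetilde H/N$, where
\[ \widetilde H=R_{L/K}\on{SL}_1(A),\qquad N\subset R_{L/K}(\mu_p),\qquad L=\prod L_i, \]
and $A$ is a product of division algebras of degree $p$ over the $L_i$. Put $\mf n=\Lie N$; it is a $K$-subspace of $L$.

Over $\ov K$ the element $x$ lies in the Lie algebra of a maximal unipotent subgroup. Hence it is in the image of the linear map $\Lie\widetilde H\to\Lie H$, whose kernel is $\mf n$. Choose a preimage $X\in\Lie\widetilde H\subset A$. Then $a=X^p$ lies in $\mf n$. Every component of $\ov x$ is non-zero, so $a\in L^\times$.

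\smallskip
{\bf Step 2: An Artin--Schreier element.} We claim that there is $y\in A$, non-central in every factor, with
\begin{equation}\label{e.as}
y^p-y\in\mf n.
\end{equation}
By Albert's theorem there is $Y\in A$ with $YX-XY=X$ and $b=Y^p-Y\in L$. Let $\nu$ be the norm of the cyclic algebra extension $L[Y]/L$. For $g\in L[Y]^\times$ we have $[Y,gX]=gX$ and $(gX)^p=\nu(g)a$. Jacobson's formula gives
\[ (Y+gX)^p-(Y+gX)=b+\nu(g)a. \]
Consider the subvariety of $R_{L[Y]/K}(\Gm)\times\mathbb A^1$ of pairs $(h,t)$ with
\[ \nu(h)=1-t^pba^{-1}. \]
It is smooth over $\mathbb A^1$ and has the $K$-point $(1,0)$. A smooth variety and a dense open subset of it have the same index \cite[Proposition 6.8]{gll}, so there is a $K$-point $(h,t)$ with $t\neq0$. Put $y=Y+t^{-1}hX$. Then $y^p-y=t^{-p}a\in\mf n$. Moreover, $[y,hX]=hX$, so $y$ is non-central in every factor. This proves the claim.

\smallskip
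{\bf Step 3: The subgroup.} Let $\widetilde T\subset\widetilde H$ be the maximal torus defined by $L[y]$, and $T=\widetilde T/N$. Let $K_s$ be a separable closure of $K$ and $I=\on{Hom}_K(L,K_s)$. Then $\mf n\otimes K_s=\mf n_0\otimes K_s$, where $\mf n_0=\on{Hom}(\mu_p,N_{K_s})$ is a Galois-stable subspace of $\F_p^I$.

By \eqref{e.as} we can choose $\theta\in\mf n\otimes K_s$ with $\theta^p-\theta=y^p-y$. For $\sigma\in\on{Gal}(K_s/K)$ we have $\beta_\sigma=\sigma\theta-\theta\in\mf n_0$. In each factor of $A\otimes K_s$, the eigenvalues of $y-\theta$ are the elements of $\F_p$. Let $e_{i,j}$ be the character of $\widetilde T$ on the eigenline for $j\in\F_p$ in the factor $i\in I$. Then
\[ \sigma(e_{i,j})=e_{\sigma i,\,j+\beta_\sigma(\sigma i)}. \]
The group $X(\widetilde T)$ is generated by the $e_{i,j}$, subject to $\sum_je_{i,j}=0$. The subgroup $X(T)$ consists of the $\sum m_{i,j}e_{i,j}$ such that $\sum_{i,j}\beta(i)m_{i,j}=0$ in $\F_p$ for every $\beta\in\mf n_0$.

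Define $f\colon X(\widetilde T)\to\Q/\Z$ by $f(e_{i,j})=j/p+\delta$, where $\delta=0$ for odd $p$ and $\delta=1/4$ for $p=2$. This respects the relations. For $\lambda=\sum m_{i,j}e_{i,j}\in X(T)$,
\[ f(\sigma\lambda)-f(\lambda)=\frac1p\sum_{i,j}\beta_\sigma(\sigma i)\,m_{i,j}=0. \]
So $f$ is Galois-invariant on $X(T)$, and it defines a $K$-subgroup $\mu_p$ or $\mu_4$ of $T$. This subgroup is not central, since $f$ is non-zero on the root $e_{i,1}-e_{i,0}$.
\end{proof}

\section{\'Etale stabilizers}\label{sect.gerbes}

We write $\Ch$ for Chow groups modulo $p$.

\begin{lem}\label{lem.gerbe}
Let $\mc G$ be a gerbe with finite \'etale automorphism groups over a field $\kappa$ of characteristic $p$.

\smallskip
(a) Every object of $\mc G$ over a $p$-closed field descends to a subfield of transcendence degree at most $1$ over $\kappa$.

\smallskip
(b) Let $\mc W$ be an algebraic space which is open in a vector bundle over $\mc G$. Then $\Ch^c(\mc W)=0$ for $c>0$.
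\end{lem}

\begin{proof}
Over a $p$-closure of $\kappa$, the gerbe is given by an extension $\Pi$ of the absolute Galois group $\Gamma$ by a finite group. A Sylow pro-$p$ subgroup of $\Pi$ has finite index prime to $p$ and maps onto $\Gamma$. This surjection splits, because $\Gamma$ is a free pro-$p$ group in characteristic $p$. Hence there are an extension $\kappa'/\kappa$ of degree prime to $p$, a finite \'etale $p$-group $S$ over $\kappa'$, and a finite flat morphism $BS\to\mc G$ of degree prime to $p$.

(a) The object lifts to $BS$. By the theorem of Z.~Reichstein and A.~Vistoli \cite{rv}, a finite \'etale group over a field of characteristic $p$ has essential $p$-dimension at most $1$.

(b) Pull-back along $BS\to\mc G$ is injective on $\Ch$. So we may assume that $\mc W=W^\circ/S$, where $W^\circ$ is open in a representation of $S$. The group $S$ is unipotent, so it embeds in a group $U$ of unitriangular matrices. By Rosenlicht's theorem \cite[Theorem 5]{rosenlicht}, $U/S$ is an affine space. The space $(W^\circ\times U)/S$ is open in a vector bundle over $U/S$, so its Chow groups vanish in positive codimension. It is also a $U$-torsor over $\mc W$, so it has the same Chow groups as $\mc W$.
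\end{proof}

We use the equivariant Chow groups of \cite{eg}, indexed so that an invariant subvariety of dimension $m$ has a class in $\Ch_m$.

\begin{lem}\label{lem.support}
Let a smooth affine $k$-group $H$ act on a variety $Y$ with finite \'etale stabilizers. Then every class in $\Ch^H_m(Y)$ is pushed forward from a closed invariant subset of dimension at most $m$.
\end{lem}

\begin{proof}
Let $Y_1$ be a minimal closed invariant subset from which the class is pushed forward, with its reduced structure. Suppose $n=\dim Y_1>m$. By \cite[Tag 06RC]{stacks} there is an invariant open subset $U\subset Y_1$ of dimension $n$ such that $[U/H]$ is a gerbe over an integral variety $B$. By definition,
\[ \Ch^H_m(U)=\Ch^{n-m}\big((U\times W^\circ)/H\big) \]
for a suitable open subset $W^\circ$ of a representation. By Lemma~\ref{lem.gerbe}(b), each element of this group vanishes over the generic point of $B$, and hence over a dense open subset of $B$. The localization sequence now contradicts the minimality of $Y_1$.
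\end{proof}

\section{Proof of Theorem~\ref{thm.cent}}\label{sect.cent}

Let $C$, $Z$ and $Q\simeq\mu_p^r$ be as in the theorem. Note that $Z$ is diagonalizable and $C=C_G(Z)$. In view of Theorem~\ref{thm.km}(b), only the upper bound on $\ed_k(C;p)$ has to be proved. Let $E$ be the generic $C$-torsor, defined over the $p$-closed field $K$.

\begin{lem}\label{lem.fine}
(a) Every $K$-homomorphism $\lambda\colon\mu_{p^j}\to{}_EC$ has image in $Z$.

\smallskip
(b) If $\Sigma\subset{}_EC$ is a $K$-subgroup scheme with $\Sigma\cap Q=1$, then $\Lie\Sigma=0$.
\end{lem}

\begin{proof}
(a) The image of $\lambda$ is connected, so it is central in the identity component of its centralizer, which is reductive. It therefore lies in a maximal torus. Maximal tori are conjugate over $K_s$. Hence some point of $E(K_s)$ identifies $\lambda$ with a homomorphism $\lambda_0\colon\mu_{p^j}\to C$ defined over $k$. The set of all such points is Galois-stable, and it defines a reduction of $E$ to
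\[ C_C(\lambda_0)=C_G\big(Z\cdot\lambda_0(\mu_{p^j})\big). \]
By Lemma~\ref{lem.generic} this centralizer is $p$-surjective in $C$, and hence in $G$. By the minimality of $C$, the homomorphism $\lambda_0$ is central.

(b) By (a) and Theorem~\ref{thm.albert}, $\Lie({}_EC)$ has no non-zero nilpotent element. If $\Lie\Sigma\neq0$, then $\Sigma$ contains $\mu_p$ by Lemma~\ref{lem.toral}. This $\mu_p$ lies in $Q$ by (a).
\end{proof}

Choose a basis $\chi_1,\dots,\chi_r$ of $X(Q)$ such that the numbers $n_i=d(\chi_i)$ add up to $R=R(C,Q)$. Extend each $\chi_i$ to $\psi_i\in X(Z)$ as in Lemma~\ref{lem.lift}. Then there are representations $V_i$ and $V_i'$ of $C$, on both of which $Z$ acts by $\psi_i$, with
\[ \dim V_i-\dim V_i'=n_i. \]
The group $\ov C=C/Z$ acts on $P=\prod\mathbb P(V_i)$. Let $P^\circ\subset P$ be the invariant open subset where its stabilizers are finite \'etale.

\begin{lem}\label{lem.etale}
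Every $K$-point $y$ of ${}_EP$ lies in ${}_EP^\circ$.
\end{lem}

\begin{proof}
The stabilizer $\Sigma\subset{}_EC$ of $y$ acts on the $r$ lines defining $y$ through a homomorphism $\varphi\colon\Sigma\to\Gm^r$, which is injective on $Q$. By Lemma~\ref{lem.fine}(b), $\Lie(\on{Ker}\varphi)=0$. Hence $\varphi$ is injective on every Frobenius kernel of $\Sigma$. These kernels are therefore products of groups $\mu_{p^j}$, and they lie in $Z$ by Lemma~\ref{lem.fine}(a). Thus $\Sigma^0=Z$, and $\Sigma/Z$ is finite \'etale.
\end{proof}

We now find such a point in an invariant subset of small dimension. The group $Z$ acts trivially on the vector bundle $\bigoplus\mc O_i(1)\otimes V_i'$ over $P$. The top Chern class of this bundle thus defines an element
\[ e\in\Ch^{\ov C}_m(P),\qquad m=\sum(n_i-1)=R-r. \]
By Lemma~\ref{lem.support} and the localization sequence, $e$ is pushed forward from $Y\cup(P\setminus P^\circ)$, where $Y\subset P^\circ$ is closed and invariant, and $\dim Y\leqslant m$.

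Twisting by $E$ maps equivariant Chow groups to the Chow groups of the twisted varieties, compatibly with push-forward and with Chern classes. Since $E$ is a $C$-torsor, ${}_EP$ is a product of projective spaces, with hyperplane classes $h_i$. The class $e$ becomes $\prod h_i^{\dim V_i'}$, and its product with $\prod h_i^{n_i-1}$ has degree $1$. Hence the twist of $Y\cup(P\setminus P^\circ)$ carries a zero-cycle of degree prime to $p$, and so it has a $K$-point $y$. By Lemma~\ref{lem.etale}, $y\in{}_EY(K)$.

Put $\ov E=E/Z$. The pair $(\ov E,y)$ is a $K$-point of the Deligne--Mumford stack $[Y/\ov C]$. It factors through a residual gerbe, defined over a field of transcendence degree at most $m-\dim\ov C$ over $k$. By Lemma~\ref{lem.gerbe}(a), it descends to a pair $(\ov E_0,y_0)$ over a subfield $K_0\subset K$ with
\begin{equation}\label{e.count}
\on{trdeg}_kK_0\leqslant R-r-\dim C+\dim Z+1.
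\end{equation}
We may take $K_0$ algebraically closed in $K$, and hence $p$-closed.

Let $\beta\in H^2(K_0,Z)$ be the obstruction to lifting $\ov E_0$ to $C$. The point $y_0$ shows that $(\psi_i)_*\beta=0$ for all $i$. The $\psi_i$ generate a subgroup of $X(Z)$ of finite index prime to $p$, and $\on{Br}(K_0)$ is $p$-primary. So $\psi_*\beta=0$ for every $\psi\in X(Z)$, and $\beta=0$. Let $E_0$ be a lift of $\ov E_0$.

The torsors $E$ and $(E_0)_K$ differ by a $Z$-torsor over $K$. Since $Z$ is the product of a split torus and of $r-\dim Z$ groups $\mu_{p^j}$, this $Z$-torsor is defined by $r-\dim Z$ elements of $K$. Adjoining them to $K_0$ and using \eqref{e.count}, we obtain
\[ \ed_k(C;p)=\ed(E)\leqslant R-\dim C+1. \]
This proves Theorem~\ref{thm.cent}. \qed

\section{Lifting to characteristic zero}\label{sect.lift}

Here we prove parts (a) and (b) of Theorem~\ref{thm.main}. We use the following case of \cite[Theorem 1.2(1)]{ofek}.

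\begin{thm}[Ofek]\label{thm.ofek}
Let $H$ be an affine group over $\ov\Q$ with $H^0$ reductive, and $A\subset H$ be a finite abelian $p$-subgroup. Suppose that the twist of $C_H(A)$ by some torsor over a $p$-closed field contains no non-trivial split torus. Then $\ed(H;p)\geqslant\ed(C_H(A);p)$.
\end{thm}

Let $T$ be a split maximal torus of $G$. Choose $C$, $Z$ and $Q$ in $G_k$ as in Theorem~\ref{thm.cent}, with $Z\subset T_k$. Let $S$ be the maximal torus of $Z$, and let $A=Z[p^n]$, where $n\geqslant1$ is so large that $C=C_{G_k}(A)$. Subgroups of $T_k$ correspond to quotients of $X(T)$, so $S$, $A$ and $Q$ extend to subgroups of $T$ over $\Z$. Put
\[ M=C_G(S),\qquad\mc C=C_M(A). \]
The Levi subgroup $M_k$ contains $C$, so it is $p$-surjective. Its radical is a central torus of $C$, and therefore equals $S$. The group scheme $\mc C$ is smooth and affine, and $\mc C_k=C$. In particular, $C_0=\mc C_{\ov\Q}$ has the same dimension as $C$.

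Over $\ov\Q$, put $M'=[M,M]\cdot A$ and $C'=C_{M'}(A)$. Then $M=M'S$ and $C_0=C'S$, and $M'\cap S$ is finite.

\begin{lem}\label{lem.compare}
(a) $R(C',Q)\geqslant R(C,Q)$.

\smallskip
(b) The pair $(M',A)$ satisfies the hypothesis of Theorem~\ref{thm.ofek}.
\end{lem}

\begin{proof}
(a) Take an irreducible representation of $C'$ on which $Q$ acts by $\chi$. The central subgroup $C'\cap S$ acts by a character. Extending this character to $S$, we extend the representation to $C_0$. The result is defined over a number field. Since $\mc C$ is flat, it has a $\mc C$-stable lattice over the local ring at a prime above $p$. Reducing, we get a representation of $C$ of the same dimension on which $Q$ acts by $\chi$. So $d(\chi)$ for $C$ divides $d(\chi)$ for $C'$.

(b) Let $E$ be the generic $C$-torsor over $K$. By Lemma~\ref{lem.fine}(a), every split torus of ${}_EC$ lies in $S$. Let $O$ be a Cohen ring with residue field $K$. Since $\mc C$ is smooth and $O$ is complete, $E$ lifts to a $\mc C$-torsor $\mc E$ over $O$. Let $F$ be a $p$-closure of the compositum of $\on{Frac}(O)$ and $\ov\Q$. As $K$ is $p$-closed and contains $\ov\F_p$, every finite subextension of $F/\on{Frac}(O)$ has residue field $K$.

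A reductive group scheme over a complete discrete valuation ring has the same split rank in both fibers: parabolic subgroups specialize by properness, and the radical is split by an unramified extension. Hence $S$ is a maximal split torus of the twist of $C_0$ by $\mc E_F$. Since $C_0/C'$ is a split torus, $\mc E_F$ reduces to $C'$. The corresponding twist of $C'$ contains no non-trivial split torus, because $C'\cap S$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a) and (b)]
We have
\begin{align*}
\ed_0(M;p)&\geqslant\ed_0(M';p)-\dim S &&\text{by \cite[Proposition 3.15]{merkurjev},}\\
&\geqslant\ed_0(C';p)-\dim S &&\text{by Theorem~\ref{thm.ofek},}\\
&\geqslant R(C',Q)-\dim C &&\text{by Theorem~\ref{thm.km}(b),}\\
&\geqslant R(C,Q)-\dim C &&\text{by Lemma~\ref{lem.compare}(a),}\\
&\geqslant\ed_k(G;p)-1 &&\text{by Theorem~\ref{thm.cent}.}
\end{align*}
This proves (a). Under the hypothesis of (b) no proper Levi subgroup is $p$-surjective, so $M=G$.
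\end{proof}

\section{Split simple groups}\label{sect.simple}

Let $G$ be a split semisimple $k$-group with maximal torus $T$, character lattice $X$ and Weyl group $W$. The next lemma is a characteristic $p$ version of \cite[Lemma 4.2]{goy}.

\begin{lem}\label{lem.aniso}
Let $\Pi\subset W$ be a $p$-subgroup such that $X^\Pi=0$ and no root lies in $\sum_{w\in\Pi}(1-w)X$. Then $G$ satisfies the hypothesis of Theorem~\ref{thm.main}(b).
\end{lem}

\begin{proof}
The group $D=T^\Pi$ is a product $\mu_{q_1}\times\dots\times\mu_{q_s}$, where the $q_i$ are powers of $p$, and no root is trivial on it. It is central in the preimage $N$ of $\Pi$ in $N_G(T)$. Let $E_0$ be the generic $N$-torsor over $K$; the Galois group of $K$ maps onto $\Pi$. Let $E$ be the twist of $E_0$ by the $D$-torsor $(t_1,\dots,t_s)$ over $K((t_1))\cdots((t_s))$. It suffices to show that ${}_EY$ has no point of degree prime to $p$, where $Y=G/P_I$ and $P_I$ is a proper standard parabolic subgroup.

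Let $\mu_q$, with $q$ a power of $p$, act on a projective scheme $Y'$ over a field $F$. Suppose its twist by $t$ has a point over an extension $F'$ of $F((t))$ of degree prime to $p$. The valuation of $t$ in $F'$ is prime to $p$. So the point is an equivariant morphism $\on{Spec}F'(\pi^{1/q})\to Y'$, for a uniformizer $\pi$ of $F'$. It extends to the valuation ring, whose closed point is fixed by $\mu_q$. Hence $(Y')^{\mu_q}$ has a point of degree prime to $p$ over $F$.

If ${}_EY$ had a point of degree prime to $p$, then $s$ applications of this remark would give a $K$-point of ${}_{E_0}(Y^D)$. Each connected component of $Y^D$ contains a $T$-fixed point, and the tangent space of $Y^D$ there is zero. So $Y^D=W/W_I$. Thus $\Pi$ would lie in a conjugate of $W_I$, contradicting $X^\Pi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(c)]
In type $A$, compare the values in \cite[Section 1]{baek} with \cite[(1.1)]{goy}. Symplectic groups are special. For the other groups, every torsor over a $p$-closed field is trivial unless $p=2$; or $p=3$ and $G$ has type $F_4$, $E_6$, $E_7$ or $E_8$; or $p=5$ and $G=E_8$; see \cite{tits}. We apply Lemma~\ref{lem.aniso} as follows.

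\smallskip
(i) Suppose $p=2$ and $-1\in W$. Take $\Pi=\{\pm1\}$. A root lies in $2X$ only for the symplectic groups.

(ii) Suppose $p=2$ and $G$ has type $D_n$, with $n\geqslant7$ odd. Let $\Pi$ be generated by the sign changes on $\{1,2,3,4\}$ and on $\{4,\dots,n\}$. An element of $\sum(1-w)X$ is an integer vector with $0$, $4$, $n-3$ or $n-1$ odd coordinates, so it is not a root. For $\on{SO}_{10}$ and $\on{PGO}_{10}^+$ let $\Pi$ consist of all even sign changes; then $\sum(1-w)X\subset2\Z^5$.

(iii) Suppose $p=3$ and $G$ has type $F_4$, $E_6$ or $E_8$, or $p=5$ and $G=E_8$. Let $\Pi$ be generated by an element $w$ of order $p$ without non-zero fixed vectors. The map $1-w$ multiplies squared lengths by $3$ if $p=3$, and by more than $1$ if $p=5$. Let long roots have squared length $2$. The least non-zero squared length in the weight lattice is $1$, $4/3$ and $2$ in types $F_4$, $E_6$ and $E_8$, respectively. So $(1-w)X$ contains no root.

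\smallskip
There remain $\Spin_{10}$ and $E_6$ at $p=2$, and $E_7$ at $p=3$. We have $\ed_k(\Spin_{10})=4=\ed_0(\Spin_{10};2)$ by \cite{totaro}. Every torsor reduces to $N_G(T)$, so a Levi subgroup whose Weyl group has index prime to $p$ is $p$-surjective, in any characteristic.

In type $E_6$ this applies to the Levi subgroup of type $D_5$, where the index is $27$. Its torsors reduce to its derived group $\Spin_{10}$. So $\ed_k(G;2)\leqslant4$, while $\ed_0(G;2)=3$ \cite[Table 2]{goy}.

In type $E_7$ it applies to the Levi subgroup $M$ of type $E_6$, where the index is $56$. By (iii) and Theorem~\ref{thm.main}(b),
\[ \ed_k(G;3)\leqslant\ed_k(M;3)\leqslant\ed_0(M;3)+1. \]
For a Levi subgroup the map $H^1(F,M)\to H^1(F,G)$ is injective. Here it is therefore bijective for all $3$-closed $F$, so $\ed_0(M;3)=\ed_0(G;3)$.
\end{proof}

\section{Spin groups in characteristic two}\label{sect.spin}

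In this section $p=2$, and we prove Theorem~\ref{thm.spin}. The upper bound uses an open orbit in a projective space, as in the work of Rost and Garibaldi; the generic stabilizer involved appears in \cite{gg2}. The lower bound uses orthogonal representations, as in \cite{bc}.

Let $G=\Spin_{12}$. Let $w\in N_G(T)(\F_2)$ be the unique element above $-1\in W$. It has order $2$ and centralizes $T[2]$. Put
\[ A=T[2]\times\langle w\rangle\simeq\mu_2^6\times\Z/2. \]
Let $V_\pm$ be the half-spin representations, with weight bases $(v_\lambda)$ defined over $\F_2$. Then $wv_\lambda=v_{-\lambda}$.

\begin{lem}\label{lem.reduce}
Every $G$-torsor over an extension $K$ of $k$ reduces to $A$. In particular, $\ed_k(G)\leqslant7$.
\end{lem}

\begin{proof}
Let $\omega$ be the highest weight of $V_+$ and $v=v_\omega+v_{-\omega}$. Let $L$ be the Levi subgroup whose roots are orthogonal to $\omega$, and $L'\simeq\on{SL}_6$ be its derived group. The $30$ root vectors outside $L$ send $v$ to the other $30$ basis vectors, and $\Lie(T)v=kv$. So the stabilizer of $v$ has a Lie algebra of dimension $66-31=35$. It contains $L'$, so it is smooth, with identity component $L'$.

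The stabilizer $\Sigma$ of the line $kv$ therefore normalizes $L'$. The scheme-theoretic normalizer of $L'$ is $L\rtimes\langle w\rangle$: this group maps onto $\on{Aut}(L')$, and the centralizer of $T\cap L'$ is $T$. Hence
\[ \Sigma=\on{Ker}(2\omega|_L)\rtimes\langle w\rangle=\mu_2\times(L'\rtimes\langle w\rangle). \]
As $\dim\Sigma=35$, the orbit of $kv$ is open in $\mathbb P(V_+)=\mathbb P^{31}$. Every twist of this orbit has a $K$-point, so every torsor reduces to $\Sigma$.

The element $w$ acts on $L'$ by inverse transpose. So a torsor under $L'\rtimes\langle w\rangle$ is a hermitian form over a quadratic \'etale algebra, with a trivialization of its determinant. An orthogonal basis reduces our torsor to $T\rtimes\langle w\rangle$. Finally, the twist of $T$ by a $\langle w\rangle$-torsor is split by a quadratic algebra. Its $H^1$ is thus killed by $2$, and comes from $H^1(K,T[2])$.
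\end{proof}

Define quadratic forms on $V_\pm$ by
\[ q_\pm\Big(\sum x_\lambda v_\lambda\Big)=\sum_{\{\lambda,-\lambda\}}x_\lambda x_{-\lambda}. \]
They are $T$-invariant. The root element with root $\alpha$ and parameter $c$ changes $q_\pm$ by $c\sum x_{\lambda-\alpha}x_{-\lambda}$, where the sum is over the weights with $\langle\lambda,\alpha^\vee\rangle=1$. The terms for $\lambda$ and $\alpha-\lambda$ cancel, so $q_\pm$ are $G$-invariant.

\begin{proof}[Proof of Theorem~\ref{thm.spin}]
An $A$-torsor over $K$ consists of a homomorphism $a\colon X/2X\to K^\times/K^{\times2}$ and a quadratic \'etale algebra, with norm form $\nu$. The twists of $q_\pm$ are
\[ \perp_{\{\lambda,-\lambda\}}\ \langle a(\lambda)\rangle\otimes\nu. \]
The image $U$ of the root lattice in $X/2X$ has order $16$. Two weights of $V_\pm$ are congruent modulo $2X$ only if they are equal or opposite. So the $16$ pairs of weights of $V_\pm$ form a coset $\omega_\pm+U$, and the twisted forms are
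\[ \langle a(\omega_\pm)\rangle\otimes\pi,\qquad\text{where}\quad\pi=\ \perp_{u\in U}\langle a(u)\rangle\otimes\nu \]
is a $5$-fold Pfister form. Note that $\omega_+$, $\omega_-$ and a basis of $U$ form a basis of $X/2X$.

By Lemma~\ref{lem.reduce}, for every $G$-torsor $E$ we have ${}_Eq_\pm\simeq\langle c_\pm\rangle\otimes\pi$, with $\pi$ a $5$-fold Pfister form. Similar Pfister forms are isometric \cite[\S9]{ekm}, so $E$ determines $\pi$, and it determines $c_\pm$ up to similarity factors of $\pi$. Hence the $7$-fold Pfister form
\[ \rho(E)=\langle1,c_+\rangle\otimes\langle1,c_-\rangle\otimes\pi \]
depends only on $E$, and it is compatible with field extensions.

Let $E$ be induced from the $A$-torsor defined by seven independent variables. Then $\rho(E)$ is the generic $7$-fold Pfister form. It is anisotropic, and by Springer's theorem it stays so over extensions of odd degree. Over a field of transcendence degree at most $6$ over $k$, every form of dimension $128$ is isotropic, by the Tsen--Lang theorem. Hence $\ed_k(\Spin_{12};2)\geqslant7$. Together with Lemma~\ref{lem.reduce}, this settles $\Spin_{12}$.

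A $\Spin_{11}$-torsor $E$ induces a $\Spin_{12}$-torsor, and so it determines the $6$-fold Pfister form $\pi\perp{}_Eq_+$. The restriction of $V_+$ to $\Spin_{11}$ is the spin representation. Its $16$ pairs of weights form the non-trivial coset of the image of the root lattice of $B_5$, in the weight lattice modulo $2$. The computation above, applied to the analogous subgroup $\mu_2^5\times\Z/2$ of $\Spin_{11}$, shows that the generic $6$-fold Pfister form occurs. Thus $\ed_k(\Spin_{11};2)\geqslant6$. The opposite inequality is Theorem~\ref{thm.main}(c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bc} A.~Babic and V.~Chernousov, \emph{Lower bounds for essential dimensions in characteristic $2$ via orthogonal representations}, Pacific J. Math. 279 (2015).

\bibitem{baek} S.~Baek, \emph{Essential dimension of simple algebras in characteristic $p$}, arXiv:2612.02046.

\bibitem{cgp} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

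\bibitem{dkk} J.~Draisma, H.~Kraft and J.~Kuttler, \emph{Nilpotent subspaces of maximal dimension in semi-simple Lie algebras}, Compos. Math. 142 (2006).

\bibitem{eg} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).

\bibitem{ekm} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc., 2008.

\bibitem{gll} O.~Gabber, Q.~Liu and D.~Lorenzini, \emph{The index of an algebraic variety}, Invent. Math. 192 (2013).

\bibitem{gg1} S.~Garibaldi and R.~Guralnick, \emph{Essential dimension of algebraic groups, including bad characteristic}, Arch. Math. 107 (2016).

\bibitem{gg2} S.~Garibaldi and R.~Guralnick, \emph{Spinors and essential dimension}, Compos. Math. 153 (2017).

\bibitem{goy} S.~Gu, D.~Ofek and J.-K.~Yu, \emph{Essential $p$-dimension of split simple algebraic groups}, arXiv:2612.07539.

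\bibitem{km} N.~Karpenko and A.~Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. 172 (2008).

\bibitem{ls} M.~Liebeck and G.~Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Amer. Math. Soc., 2012.

\bibitem{lmmr} R.~L\"otscher, M.~MacDonald, A.~Meyer and Z.~Reichstein, \emph{Essential $p$-dimension of algebraic groups whose connected component is a torus}, Algebra Number Theory 7 (2013).

\bibitem{merkurjev} A.~Merkurjev, \emph{Essential dimension: a survey}, Transform. Groups 18 (2013).

\bibitem{ofek} D.~Ofek, \emph{Lower bounds on the essential dimension of reductive groups}, arXiv:2411.03789.

\bibitem{rs} Z.~Reichstein and F.~Scavia, \emph{On the essential dimension of an algebraic group whose connected component is a torus}, arXiv:2003.11592.

\bibitem{rs2} Z.~Reichstein and F.~Scavia, \emph{The behavior of essential dimension under specialization}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022), Art.~21.

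\bibitem{rv} Z.~Reichstein and A.~Vistoli, \emph{Essential dimension of finite groups in prime characteristic}, C. R. Math. Acad. Sci. Paris 356 (2018).

\bibitem{rosenlicht} M.~Rosenlicht, \emph{Questions of rationality for solvable algebraic groups over nonperfect fields}, Ann. Mat. Pura Appl. 61 (1963).

\bibitem{stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{tits} J.~Tits, \emph{Sur les degr\'es des extensions de corps d\'eployant les groupes alg\'ebriques simples}, C. R. Acad. Sci. Paris 315 (1992).

\bibitem{totaro} B.~Totaro, \emph{Essential dimension of the spin groups in characteristic $2$}, Comment. Math. Helv. 94 (2019).

\bibitem{vigre} University of Georgia VIGRE Algebra Group, \emph{Varieties of nilpotent elements for simple Lie algebras II: bad primes}, J. Algebra 292 (2005).

\end{thebibliography}

\end{document}
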